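\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\large\bf Dynamical Topology Change in the Embedding Model of Space-Time:\\
Existence and Classification of Histories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In Konstantinov's embedding model, space-time is the zero set of $k$ scalar
fields evolving in a flat space of higher dimension $N$. We determine which
topological histories this Cauchy problem produces. Let $2\le k<N$, $N\ge4$,
and let the potential be arbitrary. Every compact history which is allowed
kinematically is, after rescaling and an arbitrarily small deformation, the
\emph{entire} zero set of a solution. No additional components appear, and the
induced metric is Lorentzian except near the critical points of time. For every
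$N\ge6$, a connected four-dimensional cobordism between connected spaces occurs
if and only if it is spin, and a closed four-manifold occurs if and only if it
is spin and has zero signature. Thus one complex field in six dimensions
connects any two closed connected orientable spaces. Five dimensions are not
enough.
\end{abstract}

\section{Introduction}

Wheeler proposed that the topology of space should take part in the
dynamics~\cite{wheeler}. In four dimensions this meets a well known obstacle: a
compact Lorentzian cobordism between different spaces contains closed time-like
curves~\cite{geroch}. One may allow the metric to degenerate~\cite{horowitz},
for example at the critical points of a Morse function. The causal structure of
such space-times has been studied in detail~\cite{bdgss,heveling,dahinden}. In
these models, however, the four-manifold is chosen beforehand and is not the
outcome of a Cauchy problem.

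Konstantinov~\cite{konst} argued that this is unavoidable in four dimensions,
and suggested defining space-time as the zero set of scalar fields in $\R^N$.
Its topology is then determined by initial data. He took $N\ge17$, in order to
allow isometric embeddings, and expected all topological histories to be
included. He gave no solution which changes topology. Level sets of fields in
flat space were later used to describe gravity in~\cite{paston}, and changes of
topology and signature of branes were examined in~\cite{gibbons,mars}.

The strongest results known to us on the topology of zero sets concern
equations with infinite speed of propagation. Enciso and Peralta-Salas realized
compact submanifolds of codimension at least two with trivial normal bundle by
solutions of elliptic equations~\cite{eps13}. They also realized arbitrary
vortex reconnections by solutions of the Gross--Pitaevskii
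equation~\cite{eps21}. Parabolic equations are treated in~\cite{egp}. For wave
equations there are explicit solutions with particular knotted zero
lines~\cite{besieris}, and defects which follow a smooth time-like minimal
surface~\cite{jerrard}.

Two things prevent the use of \cite{eps13,eps21} in the embedding model. The
prescribed set is obtained there only as a \emph{union of components} of the
zero set, so the topology of the whole space-time would stay unknown. Moreover,
the underlying Runge theorem is false for the wave equation, since the value of
a wave at a point is fixed by its data on a space-like disc below that point.

The goal of this paper is to overcome both difficulties and to classify the
histories. We take from \cite{eps13,eps21} the general scheme of a local
solution followed by global approximation, and also the rescaling which makes
the nonlinearity small. The new step is to construct one field whose nodal set
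is controlled in all of space, and to prove that waves can approximate
prescribed values on this nodal set. The main theorem is stated in section~2.
Sections 3 and 4 contain the analytic and the topological lemmas, and section~5
contains the proof. Four-dimensional space-times are discussed in section~6.

\section{Space-time as the zero set of scalar fields}

Let $\R^N$, $N=d+1$, be Minkowski space with coordinates $(t,x)$. We write
$\Box=\partial_t^2-\Delta$, where $\Delta$ and $\nabla$ act on $x$ only. Let
$\Phi=(\Phi_1,\dots,\Phi_k)$ be real scalar fields and $V$ a smooth function on
$\R^k$. The equations which determine the topology in \cite[section 4.2]{konst}
are, up to the normalization of $V$,
\begin{equation}\label{field}
\Box\Phi_A+\frac{\partial V}{\partial\Phi_A}(\Phi)=0,\qquad
{\bf M}=\{\Phi=0\},\qquad \operatorname{rank}d\Phi=k\ \hbox{ on }{\bf M}.
\end{equation}
The model also contains equations for fields living on ${\bf M}$. We do not
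impose them.

Put $I=[0,1]$. For a subset $K$ of $\R^N$ let $K_t=\{x:(t,x)\in K\}$ be its
slice. A \emph{profile} is a smooth map $F:I\times\R^d\to\R^k$ which equals a
constant $v\ne0$ outside a compact set, and such that $0$ is a regular value of
$F$, $F(0,\cdot)$ and $F(1,\cdot)$. Its \emph{history} is the compact manifold
$W=F^{-1}(0)$, a cobordism from $W_0$ to $W_1$. No equation is imposed on $F$.
We say that $W'$ is $C^r$-close to $W$ if it is the image of an embedding which
is $C^r$-close to the inclusion and preserves the end slices.

\medskip\noindent{\bf Theorem 1.} {\it Let $d\ge3$, $2\le k\le d$, $r\ge2$, and
let $V$ be any smooth potential. Let $W$ be the history of a profile with value
$v$ at infinity. Then there are $T,L>0$ and a smooth solution of (\ref{field})
on $[0,T]\times\R^d$, with Cauchy data $(v,0)$ outside a compact set, such that
\begin{equation}\label{zero}
\{\Phi=0\}=\{(T\tau,Ly):(\tau,y)\in W'\}.
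\end{equation}
Here $W'$ may be taken as $C^r$-close to $W$, and $L/T$ as small, as one
wishes. The conclusion is stable under small perturbations of the Cauchy data
in $H^s$, for $s$ large.}

\medskip
We make three observations.

First, if $v$ is a vacuum of $V$, the solution has finite energy. A solution
which equals $v$ far away and has a regular zero set, transverse to the end
slices, is itself a rescaled profile. In this sense the field equations put no
restriction on the topology. For $d=3$, $k=2$ and $V=(|\Phi|^2-1)^2$, every
oriented link cobordism is realized by global strings, with no other strings
present.

Second, if $t|_W$ is a Morse function with distinct critical values, the slices
of ${\bf M}$ undergo exactly the same spherical modifications as those of $W$,
in the same order.

Third, the induced metric is $T^2d\tau^2-L^2|dy|^2$. Outside any given
neighborhood of the critical points of $t|_W$, the manifold $W'$ has tangent
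vectors $(1,\dot y)$ with $\dot y$ uniformly bounded. So the metric is
Lorentzian there when $L/T$ is small. At a critical point of time the tangent
space is space-like, so these neighborhoods cannot be removed.

\section{Approximation of fields on thin sets}

A function is \emph{flat} on a set if it vanishes there with all derivatives.
Approximation in $C^r(K)$ means uniform approximation, at the points of $K$, of
all derivatives in $(t,x)$ of order at most $r$. In this section $D$ denotes
$\Delta$ or $\Box$, regarded as an operator on $\R^N$, and $p$ denotes its
principal symbol. A point of a hypersurface $\{\rho=0\}$ is characteristic if
$p(d\rho)=0$ there.

\medskip\noindent{\bf Lemma 1.} {\it Let $\Sigma$ be a compact two-sided
hypersurface, possibly with boundary. Let $f_0$ be smooth, with $Df_0=0$ on an
open set $O$ which contains all characteristic points of $\Sigma$. Then there
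is a smooth $f$, with the same value and differential as $f_0$ on $\Sigma$,
such that $Df$ is flat on $\Sigma$. One may take $f=f_0$ near any given compact
subset of $O$.}

\medskip\noindent{\it Proof.} Extend $\Sigma$ slightly and look for a formal
series $f=f_0+\sum_{j\ge2}a_j\rho^j$, where the $a_j$ are functions on
$\Sigma$. Since
\[
D(a\rho^j)=j(j-1)\,p(d\rho)\,a\,\rho^{j-2}+O(\rho^{j-1}),
\]
the $a_j$ are determined successively at the non-characteristic points. They
vanish on $\Sigma\cap O$, so they extend smoothly by zero. Sum the series by
Borel's lemma in a thin neighborhood of $\Sigma$. $\square$

\medskip
The next two lemmas use the classical duality argument~\cite{malgrange}. By the
Hahn--Banach theorem, $f$ is a $C^r(K)$-limit of functions from a linear space
if every distribution $\mu$ supported in $K$ which annihilates this space also
annihilates $f$. Suppose that $\mu=Dw$, that $w$ has compact support, and that
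$Df$ is flat on $\supp w$. Then \cite[Theorem 2.3.3]{hormander}
\begin{equation}\label{dual}
\langle\mu,f\rangle=\langle w,Df\rangle=0 .
\end{equation}
So it is enough to locate the support of $w$. The first lemma is the harmonic
Runge theorem with a parameter.

\medskip\noindent{\bf Lemma 2.} {\it Let $K\subset\R^N$ be compact, with
$\R^d\setminus K_t$ connected for every $t$.

(a) If $\Delta f$ is flat on $K$, then $f$ is a $C^r(K)$-limit of polynomials
in $(t,x)$ which are harmonic in $x$.

(b) If $\Delta f=0$ on an open set $U\supset K$, the same holds in $C^r(K')$
for some compact neighborhood $K'$ of $K$.}

\medskip\noindent{\it Proof.} Let $K$ lie in the interior of a cylinder
$C=\{|t|\le b,\ |x|\le b\}$. Let $\mu$ be supported in this interior and
annihilate the polynomials in question. Let $w=\Gamma*\mu$, where $\Gamma$ is
the Newtonian kernel and the convolution is in $x$. Then $\Delta w=\mu$.
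Expanding $\Gamma$ in harmonic polynomials shows that $w=0$ outside $C$.

Any point outside $K$ can be joined to the region $|x|>b$ by a path in its own
slice which avoids $K$. Thicken this path to a set $J\times G$ whose closure
avoids $K$, where $J$ is an open interval and $G$ is open and connected.
Suppose that $\mu=0$ on $J\times G$. For $\varphi\in C_0^\infty(J)$ the
distribution $\int w\varphi\,dt$ is harmonic in $G$ and vanishes on an open
subset of $G$. Hence $w=0$ on $J\times G$.

If $\supp\mu\subset K$, this gives $\supp w\subset K$ and proves (a). For (b),
cover $C\setminus U$ by finitely many such sets $J\times G$, and choose $K'$ in
the interior of $C$ and disjoint from them. If $\supp\mu\subset K'$, then
$\supp w\subset U$, and (\ref{dual}) applies. $\square$

\medskip
For the wave operator, connectedness of the complement is not enough. We
require that the set move slower than light and that each complementary region
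be deep somewhere.

\medskip\noindent{\bf Lemma 3.} {\it Let $K\subset[0,\delta]\times\R^d$ be
compact. Assume that

(i) the flow of a smooth time-dependent vector field $X$ on $\R^d$, with
$|X|\le1/2$, carries $K_0$ onto $K_t$ for every $t\in[0,\delta]$;

(ii) each component of $\R^d\setminus K_0$ contains a point at distance greater
than $2\delta$ from $K_0$.

\noindent If $\Box f$ is flat on $K$, then $f$ is a $C^r(K)$-limit of solutions
of $\Box u=0$ with smooth compactly supported Cauchy data.}

\medskip\noindent{\it Proof.} Let $\mu$ be supported in $K$ and annihilate
these solutions. Let $E_\pm$ be the retarded and advanced fundamental
solutions. For every test function $\psi$, the function $(E_+-E_-)*\psi$ is one
of these solutions. Hence $w=E_+*\mu=E_-*\mu$. So $\supp w$ lies in both the
causal future and the causal past of $K$. It is therefore compact, is contained
in the slab $0\le t\le\delta$, and projects into the closed
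$\delta$-neighborhood of $K_0$. We may assume $w\ne0$.

Let $\gamma_x(t)$ be the flow line which starts at $x\notin K_0$, and put
\[
a(x)=\min_{(t,z)\in\supp w}|z-\gamma_x(t)|,\qquad
b(x)=\min_{(t,z)\in K}|z-\gamma_x(t)|>0 .
\]
Both functions are continuous. Suppose that $0<a(x)<b(x)$. Extend $\gamma_x$ to
all times, with speed less than one. Then $w$ vanishes inside the time-like
tube $|z-\gamma_x(t)|=a(x)$, while its support touches the tube at a point near
which $\Box w=0$. This contradicts Holmgren's theorem, by which a solution that
vanishes on one side of a non-characteristic hypersurface vanishes near
it~\cite[Theorem 8.6.5]{hormander}.

Thus the relatively closed sets $\{a=0\}$ and $\{a\ge b\}$ are disjoint and
cover $\R^d\setminus K_0$. At the points given by (ii) we have $a>0$. Hence
$a>0$ on every component. The flow lines $\gamma_x$ fill the complement of $K$
in the slab, so $\supp w\subset K$, and (\ref{dual}) applies. $\square$

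\section{Spanning hypersurfaces: application of Morse theory}

To use Lemma 2 we must span a history by a hypersurface whose slices never
enclose a region. We obtain it by the classical operation of adding tubes to a
Seifert hypersurface, carried out at all times simultaneously.

\medskip\noindent{\bf Lemma 4.} {\it Let $d\ge3$. Let $Y$ be the history of a
profile with two components, and let $t|_Y$ be a Morse function with distinct
critical values. Then there is a compact co-oriented hypersurface
$S\subset I\times\R^d$, transverse to the end slices and with boundary
$Y\cup S_0\cup S_1$, such that

(i) $t|_S$ is a Morse function with no critical points on the boundary, and the
critical values of $t|_S$ and $t|_Y$ are all different;

(ii) $\R^d\setminus S_t$ is connected for every $t\in I$.}

\medskip\noindent{\it Proof.} Extend the profile a little beyond $I$. Its phase
maps the complement of $Y$ to a circle. The preimage of a regular value, other
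than the value at infinity, has as its closure a compact co-oriented
hypersurface $S$ bounded by $Y$.

Let $A$ be the set of times at which $Y_t$ is empty or a single point. For $t$
near $A$, the slice $Y_t$ is empty, a point or a small sphere. Two phases with
the same winding round $Y$ are homotopic. So we may assume that for these times
$S_t$ is empty, a point or a small disc, and (ii) holds. At all other times
$Y_t$ has a point where $t|_Y$ is regular. A small perturbation gives (i), and
gives the critical points different positions in space. We now modify $S$ by
two operations.

{\it Corridors.} Fix $t_0\notin A$ and a point $q\notin S_{t_0}$. Join $q$ to a
distant point by an embedded arc $\alpha$ in $\R^d$ which avoids $Y_{t_0}$ and
the critical points and is transverse to $S_{t_0}$. A small circle round
$Y_{t_0}$ meets $S_{t_0}$ once. By inserting such loops we make the algebraic
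intersection number of $\alpha$ with $S_{t_0}$ zero. These properties persist
on a closed time interval $J$ around $t_0$. Fix a closed interval $J'$ around
$t_0$ in the interior of $J$.

If $\alpha$ meets $S_t$ at all, two consecutive crossings have opposite signs.
Early in $J$, push a thin finger of the first sheet along $\alpha$, until it
touches the second sheet and opens into a tube. Late in $J$, reverse this
process. The co-orientations match, and $t|_S$ acquires two nondegenerate
critical points. In between, $\alpha$ runs inside the tube and has two fewer
crossings. Repeat with thinner tubes and shorter intervals containing $J'$. In
the end $\alpha$ is disjoint from $S_t$ for all $t\in J'$. The changes are
confined to an arbitrarily thin neighborhood of $\alpha$.

At each time, such a step removes a thin neighborhood of an arc from one
complementary region and adds it to an adjacent region. Since $d\ge3$, the
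removal does not disconnect the first region. So \emph{the step can merge
components of $\R^d\setminus S_t$, but it neither splits nor creates any}.

{\it Extrema.} Let $(t_0,q)$ be a local minimum of $t|_S$, so that a small
sphere is born at $q$. Choose $\alpha$ starting at $q$, transverse to the small
spheres, and with zero intersection number for $t$ slightly greater than $t_0$.
Cancel the other crossings in pairs, as before, on an interval around $t_0$.
One of them remains, and its sign is opposite to that of the sphere. Before the
time $t_0$, push a finger of this remaining sheet along $\alpha$ until it
contains $q$. Then replace the finger and the sphere by the smoothed boundary
of the union of the finger with the growing ball. The minimum disappears. When
the ball has outgrown the finger, the sphere is attached by a tube, which is
removed late in $J$. Again components are only merged, and for $t\in J'$ the
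inside of the sphere is joined to infinity. Local maxima are treated by
reversing time.

{\it Choice of the arcs.} Given $t_0\in I\setminus A$, take a small ball $B$
round the critical point of $t|_S$ or $t|_Y$ on this level, if there is one.
Choose a point in each of the finitely many components of
$\R^d\setminus(S_{t_0}\cup B)$. For $t$ near $t_0$ the picture outside $B$
changes only by isotopy. Inside $B$, the slice $S_t$ is a quadric in Morse
coordinates or, at a critical point of $t|_Y$, a subset of a smooth disc. In
either case every complementary region reaches $\partial B$, except for the
inside of a small sphere at an extremum. Hence, for $t$ near $t_0$, every
component of $\R^d\setminus S_t$ is such an inside or contains a chosen point.
Take an arc for each chosen point and for the extremum, with a common interval
$J'$ on which this holds.

Finitely many of the intervals $J'$ cover the times at which (ii) is not yet
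known. Since $d\ge3$, a small perturbation makes the finitely many arcs
pairwise disjoint. Perform all the operations in disjoint neighborhoods of the
arcs, with the new critical points on new levels different from $0$ and $1$. At
every time each complementary component is then merged with the unbounded one.
$\square$

\medskip
Property (ii) survives $C^\infty$-small perturbations of $S$. Indeed, by (i)
and the stability of Morse functions, the perturbed slices are homeomorphic to
slices of $S$. By Alexander duality, connectedness of the complement depends
only on the homeomorphism type. Note also that (ii) excludes local extrema of
$t|_S$ among its critical points.

\section{Topology change in the embedding model: construction of solutions}

We now prove Theorem 1. Until the last subsection $V=0$. After a linear change
of the fields we may assume $v=(1,0,\dots,0)$. After a small perturbation of
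$F$, the pair $(F_1,F_2)$ is a profile whose history $Y\supset W$ satisfies the
hypothesis of Lemma 4. Let $S$ be given by that lemma.

The construction involves two pairs of coordinates, $(\tau,y)\in I\times\R^d$
and $(t,x)=(\delta\tau,\varepsilon y)$. In the first two subsections we work in
$(\tau,y)$. The word ``close'' refers to $C^r$, with $r$ as large as needed.
Graphs over $S$ are taken along a fixed transverse vector field which is
tangent to the end slices.

\subsection{The first field near the history}

Near a critical point of $\tau|_S$, the hypersurface is a graph
$\tau=\tau_0+q(y)$ with indefinite Hessian. By the Morse lemma, a
slice-preserving diffeomorphism supported near this point turns $q$ into a
traceless quadratic form. This affects neither $Y$ nor Lemma 4. Choose a
defining function $f_0$ of $S$ which equals the harmonic function
$\pm(\tau-\tau_0-q)$ near each critical point. These are the only
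characteristic points of $S$ for $\Delta$. Lemma 1 gives $f$ with $f=0$ and
$df\ne0$ on $S$, and with $\Delta f$ flat on $S$.

Let $\chi_\sigma$ be a standard cut-off which equals $1$ in the
$\sigma$-neighborhood of $S$ and vanishes outside the $2\sigma$-neighborhood.
By flatness, $\chi_\sigma\Delta f=O(\sigma^\infty)$ in every $C^r$. Therefore
\[
\tilde f=f-\Gamma*(\chi_\sigma\Delta f)
\]
is harmonic in the $\sigma$-neighborhood and differs from $f$ by
$O(\sigma^\infty)$. For small $\sigma$ it vanishes transversally on a graph
$\tilde S$ over $S$ which lies in this neighborhood. The slices of $\tilde S$
have connected complement. By Lemma 2(b), a polynomial $P$, harmonic in $y$,
approximates $\tilde f$ on a neighborhood of $\tilde S$. In a thin tubular
neighborhood of $\tilde S$, the zero set of $P$ is then a regular graph $S'$
close to $S$.

Choose an integer $m$ greater than the degree of $P$, and let $H(y)$ be the
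zonal harmonic polynomial of degree $m$. The zeros of the Gegenbauer
polynomials are simple and lie in $(-1,1)$. So $0$ is a regular value of $H$ on
the unit sphere. Adding a small multiple of $H$ to $P$ preserves the properties
just obtained. After normalization we have
\begin{equation}\label{P}
P=H(y)+\sum_{l<m}P_l(\tau,y),
\end{equation}
where $P_l$ is harmonic and homogeneous of degree $l$ in $y$.

There is $c>0$ such that any function on the unit sphere within $c$ of $H$ in
$C^1$ has gradient at least $c$ on its zero set. Fix $R\ge1$ so large that
$S'\subset\{|y|<R\}$ and
\begin{equation}\label{R}
\sum_{l<m}R^{\,l-m}\max_{\tau\in I}\|P_l(\tau,\cdot)\|_{C^1(S^{d-1})}<c/2 .
\end{equation}

\subsection{The remaining fields near the history}

Let $Z^0=\{P=0,\ \tau\in I,\ |y|\le2R\}$. It may be singular and may have many
sheets besides $S'$. However, the nodal domains of the harmonic polynomial
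$P(\tau,\cdot)$ are unbounded, by the maximum principle. So every slice of
$Z^0$ has connected complement.

Take a thin collar of $Y$ in $S$ which contains no critical points, and a
parallel copy $Y'$ of $Y$ inside it, close to $Y$. Define
$G=(G_2,\dots,G_k)$ on $S$ as follows. The function $G_2$ equals $1$ near $Y$,
equals $-1$ near the closure of the complement of the collar, and vanishes
exactly on $Y'$, transversally. For $j\ge3$, $G_j$ equals $F_j$ near $Y'$ and
is supported in the interior of the collar. The zero set of $G$ is regular and
close to $W$. Transfer $G$ to $S'$, and extend it by $(1,0,\dots,0)$ to the
rest of $Z^0$.

Now extend $G$ smoothly off $Z^0$, keeping it locally constant near all points
of $Z^0$ outside the interior of the collar. Lemma 1, applied to the collar,
makes $\Delta G$ flat on $Z^0$ without changing $G$ on $Z^0$. By Lemma 2(a)
there are polynomials $Q=(Q_2,\dots,Q_k)$, harmonic in $y$, which approximate
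$G$ in $C^r(Z^0)$. We obtain the following property.

\begin{quote}
$(*)$ On $I\times\{|y|\le2R\}$ the zero set of $(P,Q)$ is regular and close to
$W$. Moreover $Q_2>0$ wherever $P=0$ and $R\le|y|\le2R$.
\end{quote}

\noindent This property is stable under $C^r$-small perturbations of $(P,Q)$ on
that cylinder.

\subsection{A wave with controlled nodal set}

Put $\kappa=\varepsilon/\delta$. The wave equation reads
$\Delta_yu=\kappa^2\partial_\tau^2u$. Let $\Lambda$ be a linear right inverse
of $\Delta_y$ on polynomials in $y$ which takes homogeneous polynomials of
degree $l$ to homogeneous polynomials of degree $l+2$. If a polynomial
$u(\tau,y)$ is harmonic in $y$, then the finite sum
\[
u^\kappa=\sum_{j\ge0}\kappa^{2j}(\Lambda\partial_\tau^2)^ju
\]
solves the wave equation exactly, and $u^\kappa\to u$ as $\kappa\to0$. By
(\ref{P}), $\varepsilon^mP^\kappa=H(x)+E(t,x)$, where
\begin{equation}\label{E}
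E=\sum_{l<m}\varepsilon^{m-l}\sum_{j\ge0}\delta^{-2j}
\big((\Lambda\partial_\tau^2)^jP_l\big)(t/\delta,x).
\end{equation}

Choose a smooth function $h$ on $\R^d$ which equals $H$ for $|x|\le3$, equals
$1$ outside a compact set, and has $0$ as a regular value away from the origin.
Let $\chi(x)$ be a cut-off equal to $1$ for $|x|\le3$. Let $\Phi_1$ be the wave
with Cauchy data $(h+\chi E,\ \chi\partial_tE)$ at $t=0$, and put
\[
Z=\{\Phi_1=0,\ 0\le t\le\delta\},\qquad
K=Z\cup\big([0,\delta]\times\{|x|\le\varepsilon R\}\big).
\]
The set $K$ is compact. We claim that it satisfies the hypotheses of Lemma 3 if
first $\delta<1$ and then $\varepsilon$ are chosen small. Below, $C_\delta$
denotes constants independent of $\varepsilon$.

For $|x|\le2$ we have $\Phi_1=H+E$, by finite speed of propagation. Let
$\varepsilon R\le\rho\le2$, and let $\omega$ range over the unit sphere. In
(\ref{E}), estimate the terms with $j=0$ by (\ref{R}). Each other term, divided
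by $\rho^m$, is at most $C_\delta(\varepsilon/\rho)\rho^2$. This gives
\begin{equation}\label{est}
\|\rho^{-m}\Phi_1(t,\rho\,\omega)-H(\omega)\|_{C^1(S^{d-1})}
\le c/2+C_\delta\varepsilon,\qquad
|\partial_t\Phi_1|\le C_\delta\,\varepsilon\rho^{m-1}.
\end{equation}
So on this part of $Z$ the component of $\nabla\Phi_1$ tangent to the spheres
has length at least $c\rho^{m-1}$. Further, the coefficients of $E$ are at most
$C_\delta\varepsilon$. Hence, on the whole slab,
\begin{equation}\label{far}
\|\Phi_1-h\|_{C^1([0,\delta]\times\R^d)}\le C\delta+C_\delta\varepsilon .
\end{equation}
So $|\nabla\Phi_1|$ is bounded below on $Z\cap\{|x|\ge1\}$, independently of
$\delta$ and $\varepsilon$.

Let $\xi$ be $\nabla\Phi_1$ with its radial part multiplied by a factor in
$[0,1]$ which is $0$ for $|x|\le1$ and $1$ for $|x|\ge2$. Then
$\xi\cdot\nabla\Phi_1\ge|\xi|^2$. Near $Z\cap\{|x|\ge\varepsilon R\}$ put
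\[
X=-\frac{\partial_t\Phi_1}{\xi\cdot\nabla\Phi_1}\,\xi ,
\]
and extend $X$ by a cut-off. By (\ref{est}) and (\ref{far}),
$|X|\le C\delta+C_\delta\varepsilon$. The flow of $X$ preserves the ball
$|x|\le\varepsilon R$ and transports the zeros of $\Phi_1$ outside it. This
proves (i). It also shows that $Z$ is a smooth time-like hypersurface for
$|x|\ge\varepsilon R$.

In the shell $\varepsilon R\le|x|\le2$ the slice $Z_0$ is transverse to all
spheres, so its complement is a product in the radial direction. Thus every
component of $\R^d\setminus K_0$ meets $\{|x|>1\}$. The set
$\{|x|>1,\ h\ne0\}$ has finitely many components. Fix a point in each, and take
$3\delta$ smaller than the distances from these points to
$\{h=0\}\cup\{|x|\le1\}$. As $\varepsilon\to0$ we have $\Phi_1(0,\cdot)\to h$
in $C^1$, so in $\{|x|\ge1\}$ the set $Z_0$ is a small isotopic deformation of
$\{h=0\}$. Hence every component of $\R^d\setminus K_0$ contains one of the
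fixed points, at distance greater than $2\delta$ from $K_0$. This proves (ii).

We fix $\delta$. Then we fix $\varepsilon$ so small that, in addition,
$(P^\kappa,Q^\kappa)$ has the property $(*)$ and $\kappa$ is as small as
required.

\subsection{Removal of all other zeros}

Let $\zeta(y)$ take values in $[0,1]$, with $\zeta=1$ for $|y|\le3R/2$ and
$\zeta=0$ for $|y|\ge2R$. The function
\[
f_0=\zeta\,Q_2^\kappa+1-\zeta
\]
solves the wave equation for $|y|<3R/2$. By $(*)$ it is positive on the
time-like hypersurface $\Sigma=Z\cap\{|y|\ge R\}$. Lemma 1 gives a function $f$
which equals $f_0$ on $\Sigma$ and near $\{|y|\le R\}\cap K$, with $\Box f$ flat on
$K$. By Lemma 3 there is a wave $\Phi_2$ with compactly supported data which is
positive on $\Sigma$ and as close as we wish to $Q_2^\kappa$ on
$K\cap\{|y|\le R\}$. For $j\ge3$, let $\Phi_j$ be the wave whose data are those
of $Q_j^\kappa$ multiplied by $\chi$.

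For $|y|\ge R$ the fields $\Phi_1$ and $\Phi_2$ have no common zero in the
slab. For $|y|\le R$ the map
$(\varepsilon^{-m}\Phi_1,\Phi_2,\dots,\Phi_k)$ is close to
$(P^\kappa,Q^\kappa)$. By $(*)$ the whole zero set of $\Phi$ is regular and has
the form (\ref{zero}), with $T=\delta$ and $L=\varepsilon$.

\subsection{The potential}

Undo the linear change of the fields, and call the resulting wave $\Psi_0$. Let
$\Psi_\lambda$ solve
\[
\Box\Psi_\lambda+\lambda^2\,\partial_\Phi V(\Psi_\lambda)=0
\]
with the same data. It is the sum of the spatially constant solution with data
$(v,0)$ and a part with compact spatial support. By the standard local theory
in $H^s$, it exists on $[0,\delta]$ for small $\lambda$ and tends to $\Psi_0$
uniformly in $C^r$ as $\lambda\to0$. Outside any neighborhood of its zero set,
$|\Psi_0|$ is bounded below. So the zero set of $\Psi_\lambda$ is regular and
close to that of $\Psi_0$. The field
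$\Phi(t,x)=\Psi_\lambda(t/\lambda,x/\lambda)$ solves (\ref{field}) and
satisfies (\ref{zero}) with $T=\lambda\delta$, $L=\lambda\varepsilon$.
Continuous dependence on the data gives the stability statement in the same
way. Theorem 1 is proved. $\square$

\section{Four-dimensional histories}

\subsection{Topology}

Let $k=N-4$. We say that a compact smooth four-dimensional cobordism
\emph{occurs} in dimension $N$ if it is diffeomorphic to the entire zero set of
a solution of (\ref{field}) in a time slab, with its two ends lying
transversally in the initial and the final slice. ``Spin'' means $w_1=w_2=0$.

\medskip\noindent{\bf Theorem 2.} {\it Let $N\ge6$ and let $V$ be any smooth
potential.

(a) A connected cobordism $W$ between nonempty connected closed three-manifolds
$M_0$, $M_1$ occurs if and only if it is spin.

(b) A closed connected four-manifold occurs if and only if it is spin and has
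zero signature.

(c) If $N\ge7$, the time function in (a) can be made $C^r$-close, up to a
constant factor, to any Morse function $\tau:W\to I$ with $\tau^{-1}(i)=M_i$
and no critical points on the boundary.

\noindent For $N=5$ statement (a) is false.}

\medskip\noindent{\it Proof.} The gradients of the fields trivialize the normal
bundle of ${\bf M}$. So ${\bf M}$ is stably parallelizable, and $w_1$, $w_2$
and $p_1$ vanish. In the closed case the signature is $p_1/3=0$. This proves
necessity.

For $N=5$ the space $M_0$ would embed in $\R^4$. The torsion of $H_1(M_0)$
would then have the form $A\oplus A$~\cite{hantzsche}, which excludes the lens
spaces $L(p,q)$ with $p>1$. Yet $L(p,q)\times I$ is spin.

For sufficiency, note first that a compact oriented submanifold of codimension
two in $I\times\R^d$, $d\ge3$, with its boundary transverse in the end slices,
is a history. Indeed, it is the zero set of a transverse section of a complex
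line bundle over $I\times S^d$. This bundle is trivial, and the section may be
normalized to be constant near infinity. Next, a history in $I\times\R^d$ is
also one in $I\times\R^{d+1}$. To see this, cut $F-v$ off in the new variable
$z$, and add the component $z\chi$, where the compactly supported function
$\chi$ equals $1$ wherever the cut-off map differs from $v$. By Theorem 1, it
therefore suffices for (a) and (b) to embed $W$ in $I\times\R^5$.

For (b) we use the theorem of Cappell, Shaneson and
Ruberman~\cite{cappell,ruberman}: a closed orientable four-manifold embeds
smoothly in $\R^6$ if and only if it is spin with zero signature. For (a) we
need a relative version, which we now prove. The use of surgery on spheres with
vanishing linking numbers is modeled on the closed case~\cite{ruberman}.

Build $W$ on $M_0\times I$ from handles of index 1, 2 and 3. The 3-handles are
1-handles when viewed from $M_1$. Perform surgery on a circle through each
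1-handle of either kind, with the framing which preserves the spin structure.
This gives a spin cobordism $W^*$ with 2-handles only. The manifold $W$ is
recovered from $W^*$ by surgery on disjoint 2-spheres $\Sigma_i$ with trivial
normal bundles. By Kaplan's theorem~\cite{kaplan}, the spin manifold $M_0$
bounds a spin four-manifold $B_0$ made of one 0-handle and 2-handles. Then
$B=B_0\cup W^*$ is of the same kind. So $H_2(B)$ is free, and its intersection
form $q$ is even.

The classes of the $\Sigma_i$ span an isotropic subgroup. Choose a basis
$e_1,e_2,\dots$ of $H_2(B)$ whose first members span the saturation of this
subgroup. Define a bilinear form $\theta$ by
\[
\theta(e_i,e_j)=q(e_i,e_j)\ \ (i>j),\qquad
\theta(e_i,e_i)=\tfrac12q(e_i,e_i),\qquad
\theta(e_i,e_j)=0\ \ (i<j).
\]
Then $\theta+\theta^T=q$, and $\theta(\Sigma_i,\cdot)=0$ for every $i$.

The manifold $B$ embeds in $\R^5$. The cores of its handles embed by general
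position, and the spin condition allows them to be thickened with the given
framings. Let $a^+$ denote the normal push-off of a cycle $a$. With a suitable
orientation, the Seifert form $\operatorname{lk}(a^+,b)$ plus its transpose
equals $q$. Tubing the core of one handle to the linking sphere of another
changes the Seifert form by an elementary skew-symmetric matrix. So we may
assume that the Seifert form is $\theta$.

Embed $W^*$ in $I\times\R^5$ as
\[
\big([0,\tfrac12]\times M_0\big)\cup\big(\{\tfrac12\}\times W^*\big)\cup
\big([\tfrac12,1]\times M_1\big),
\]
with the corners rounded. The set $\Omega=\R^5\setminus B_0$ is simply
connected, because $B_0$ has a two-dimensional spine. By Alexander duality,
classes in $H_2(\Omega)$ are detected by their linking numbers with $H_2(B_0)$.
These numbers vanish for $\Sigma_i$, so $\Sigma_i$ is null-homotopic in
$\Omega$ by the Hurewicz theorem. It therefore bounds an immersed 3-disc $D_i$
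whose interior lies in $(0,\frac12)\times\Omega$. For $i\ne j$ the intersection
number of $D_i$ and $D_j$ is $\pm\theta(\Sigma_i,\Sigma_j)=0$. In this simply
connected six-manifold, Whitney's method makes the discs embedded and disjoint.
They meet the embedded $W^*$ only in their boundaries. The normal 2-frame of
$\Sigma_i$ in $W^*$ extends to the rank three normal bundle of $D_i$, since
$\pi_2(SO(3))=0$. Surgery along the discs now gives an embedding of $W$, and
(a) follows.

For (c), close this embedded $W$ by Seifert hypersurfaces of $M_0$ and $M_1$ in
the end slices. We get a closed orientable manifold $\hat W\subset\R^6$. As
above, it is the regular zero set of a map $F':\R^6\to\R^2$ which is constant
near infinity. Extend $\tau$ smoothly to $\R^6$ so that its values on
$\hat W\setminus W$ lie outside $I$. Let $\chi$ be a cut-off equal to $1$
wherever $F'$ differs from its value at infinity. Then
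\begin{equation}\label{graph}
F(t,x)=\big(F'(x),\ \chi(x)(t-\tau(x))\big)
\end{equation}
is a profile on $I\times\R^6$, and its history is the graph of $\tau$ over $W$.
Apply Theorem 1. $\square$

\medskip
Every closed orientable three-manifold is a spin boundary. So for $N=6$ any two
closed connected orientable spaces are joined by a solution. On the other hand,
${\bf CP}^2$, the K3 surface and all cobordisms which are not spin occur for no
$N$ and no $V$. The expectation of~\cite{konst} that every history is included
must be corrected accordingly.

\subsection{Metrics}

Theorem 1 slows the history down. For free fields this can be avoided at the
price of one more dimension.

\medskip\noindent{\bf Theorem 3.} {\it Let $V=0$ and $d\ge3$. Let $W$ be the
history of a profile $F$ on $I\times\R^{d-1}$ with $k-1\ge1$ components. Then
$W\times\{0\}$ is a $C^r$-limit, without any rescaling, of entire zero sets of
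solutions of (\ref{field}) on $I\times\R^d$ whose Cauchy data are constant
outside a compact set.}

\medskip\noindent{\it Proof.} Write $x=(x',x_d)$. Let $h$ equal $x_d$ for
$|x|\le3$ and $1$ outside a compact set, with $0$ as a regular value. Let
$\Phi_1$ be the wave with data $(h,0)$. For small $\delta$, its nodal set $Z$
in $[0,\delta]\times\R^d$ is time-like and coincides with $\{x_d=0\}$ for
$|x|\le2$. It satisfies the hypotheses of Lemma 3, by the argument of section
5.3 with $\xi=\nabla\Phi_1$. Define a smooth map on $Z$ which equals
$F(t/\delta,x'/\delta)$ for $|x|\le1$ and equals the value of $F$ at infinity
elsewhere. By Lemmas 1 and 3, waves $\Phi_2,\dots,\Phi_k$ approximate it on $Z$
in $C^r$. The zero set of $\Phi$ is then regular and as close as we wish to
$\delta W\times\{0\}$. Finally, dilate space-time by $1/\delta$. $\square$

\medskip
Let $W$ be spin and let $\tau$ be as in Theorem 2(c), or more generally any
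smooth function with the same boundary behavior. Let $\gamma$ be any Riemannian
metric on $W$, and let $T>0$. Extend $\gamma$ to $\hat W$, and embed $\hat W$
isometrically in some $\R^D$, $D\ge10$, by Nash's theorem~\cite{nash}. In this
dimension the embedding is isotopic to $\hat W\subset\R^6\subset\R^D$. So its
image is again the regular zero set of a map which is constant near infinity.
Apply Theorem 3 to (\ref{graph}), with the interval $[0,T]$ and the function
$T\tau$ in place of $I$ and $\tau$. We conclude that \emph{for large $N$ the
metric
\[
g=T^2d\tau^2-\gamma
\]
is a $C^r$-limit of the metrics induced on entire zero sets of free fields}.

This includes every globally hyperbolic slab $\beta\,d\tau^2-g_\tau$ with a
closed connected orientable space. As in~\cite{muller}, one takes $T^2>\beta$
and $\gamma=(T^2-\beta)d\tau^2+g_\tau$.

\section{Conclusion}

We have studied which topological histories arise when space-time is the zero
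set of scalar fields in flat space. The results are as follows.

First, with two or more fields the Cauchy problem produces every kinematically
allowed compact history, up to rescaling and a small deformation. This holds
for every smooth potential and on an open set of initial data. In contrast
with~\cite{eps13,eps21}, the equation is hyperbolic and the whole zero set is
prescribed.

Second, for connected four-dimensional cobordisms between connected spaces the
only selection rule is the existence of a spin structure. For closed manifolds
the signature must also vanish. The least ambient dimension in which all these
histories occur is exactly six, and further dimensions add none.

Third, for free fields in high dimension the induced geometry can also be
prescribed, up to an arbitrarily small error.

Several questions remain. We have not imposed the Einstein-type equations on
${\bf M}$ which form the second part of the model of~\cite{konst}, and they may
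exclude further histories. The solutions are controlled on a finite time
interval only. For $V\ne0$ their size is small compared with the length scale
of the potential, and the proof gives no estimate of their energy. We also do
not know whether the slowing down in Theorem 1 can be avoided in general, or
which histories a single real field can produce.

\begin{thebibliography}{99}
\bibitem{wheeler} J.A. Wheeler, Ann. Phys. {\bf 2} (1957) 604.
\bibitem{geroch} R. Geroch, J. Math. Phys. {\bf 8} (1967) 782.
\bibitem{horowitz} G.T. Horowitz, Class. Quantum Grav. {\bf 8} (1991) 587.
\bibitem{bdgss} A. Borde, H.F. Dowker, R.S. Garcia, R.D. Sorkin, S. Surya,
Causal continuity in degenerate spacetimes, gr-qc/9901063.
\bibitem{heveling} L. Garc\'{\i}a-Heveling, Topology change with Morse
functions: progress on the Borde--Sorkin conjecture, arXiv:2202.09833.
\bibitem{dahinden} L. Dahinden, L. Jin, On the causal discontinuity of Morse
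spacetimes, arXiv:2402.16571.
\bibitem{konst} M.Yu. Konstantinov, Some problems of topology change
description in the theory of space-time, gr-qc/9508050.
\bibitem{paston} S.A. Paston, Gravity as a field theory in flat space-time,
arXiv:1111.1104.
\bibitem{gibbons} G.W. Gibbons, A. Ishibashi, Class. Quantum Grav. {\bf 21}
(2004) 2919.
\bibitem{mars} M. Mars, J.M.M. Senovilla, R. Vera, Lorentzian and signature
changing branes, arXiv:0705.3380.
\bibitem{eps13} A. Enciso, D. Peralta-Salas, Submanifolds that are level sets
of solutions to a second-order elliptic PDE, Adv. Math. {\bf 249} (2013) 204;
arXiv:1007.5181.
\bibitem{eps21} A. Enciso, D. Peralta-Salas, Approximation theorems for the
Schr\"odinger equation and quantum vortex reconnection, Commun. Math. Phys.
{\bf 387} (2021) 1111; arXiv:1905.02467.
\bibitem{egp} A. Enciso, M.\'A. Garc\'{\i}a-Ferrero, D. Peralta-Salas, Duke
Math. J. {\bf 168} (2019) 897.
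\bibitem{besieris} I.M. Besieris, P. Saari, Nodal knotted finite-energy
spatiotemporally localized scalar wave solutions, arXiv:2611.25155.
\bibitem{jerrard} R.L. Jerrard, Defects in semilinear wave equations and
timelike minimal surfaces in Minkowski space, arXiv:0909.3548.
\bibitem{malgrange} B. Malgrange, Ann. Inst. Fourier {\bf 6} (1956) 271.
\bibitem{hormander} L. H\"ormander, {\it The Analysis of Linear Partial
Differential Operators I}, Springer, 1983.
\bibitem{hantzsche} W. Hantzsche, Math. Z. {\bf 43} (1938) 38.
\bibitem{cappell} S.E. Cappell, J.L. Shaneson, Embeddings and immersions of
four-dimensional manifolds in $\R^6$, in {\it Geometric Topology}, Academic
Press, 1979, p.~301.
\bibitem{ruberman} D. Ruberman, Imbedding four-manifolds and slicing links,
Math. Proc. Cambridge Philos. Soc. {\bf 91} (1982) 107.
\bibitem{kaplan} S.J. Kaplan, Trans. Amer. Math. Soc. {\bf 254} (1979) 237.
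\bibitem{nash} J. Nash, Ann. of Math. {\bf 63} (1956) 20.
\bibitem{muller} O. M\"uller, M. S\'anchez, Trans. Amer. Math. Soc. {\bf 363}
(2011) 5367.
\end{thebibliography}

\end{document}
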